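\documentclass[aps,amsfonts,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\X}{X_{5/3}}
\newcommand{\GeV}{{\rm\ GeV}}
\newcommand{\TeV}{{\rm\ TeV}}
\newcommand{\fb}{{\rm\ fb}}

\begin{document}
\title{Same Sign Top Partner Searches with a Single Lepton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lepton-jet searches for a singly produced top partner $\X\to tW^+$ ignore the fact that its two $W$ bosons have equal charges, while those of the $t\bar t$ and $tW$ backgrounds have opposite charges. We propose to recover this information by binning the selected events in the product of the lepton charge and the jet charge of the hadronic $W$. We derive closed-form lower bounds on the resulting gain. They apply to any charge-blind selection, including that of the 2026 CMS search, and hold for Poisson likelihoods. For a weak signal and the published performance of a $W^+/W^-$ tagger, the effective luminosity grows by a factor of $2.4$ to $4.5$ when mistagged jets make up $20\%$ to $0\%$ of the background and true same sign events $4\%$. It still grows by $1.3$ if the top backgrounds are replaced entirely by mistagged jets. For the cutflows of Backovi\'c, Flacke, Lee and Perez the factors are at least $4.2$, $3.1$ and $1.9$ at masses of $1$, $1.75$ and $2\TeV$. The same observable separates $\X$ from a degenerate charge $-1/3$ partner without a di-lepton sample. The results are analytic and conditional on stated assumptions about the charge response, which can be tested in control data.
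\end{abstract}

\maketitle

\section{Introduction}

If the Higgs boson is a composite pseudo-Goldstone boson, its small mass points to colored fermionic partners of the top quark not far above the TeV scale. In the minimal model~\cite{Agashe} these include a state $\X$ of charge $5/3$, which is the lightest member of its multiplet, and a state $B$ of charge $-1/3$~\cite{DeSimone}. Pair production now excludes $\X$ masses up to $1.63\TeV$~\cite{CMSpair}. That rate falls so quickly with mass that the region around and above $2\TeV$ has to be explored through single production.

Two strategies have been developed for this purpose. The first looks for same sign di-leptons~\cite{Contino,Mrazek}. It has little background but keeps only about $5\%$ of the decays. Its latest projection for the high luminosity LHC is Ref.~\cite{Canbay}. The second uses one lepton and a boosted massive jet~\cite{Azatov,BFLP}. Backovi\'c, Flacke, Lee and Perez~\cite{BFLP} combined this final state with $b$-tagging and a forward jet tag, and found $S/\sqrt B\simeq5$ at $35\fb^{-1}$ for $2\TeV$ partners with a cross section of $15\fb$. CMS searched in the lepton-jet channel with $35.9\fb^{-1}$~\cite{CMS18}, and recently with $138\fb^{-1}$ and neural network jet identification~\cite{CMS26}. The latter is the most sensitive search so far for a narrow, singly produced partner decaying to $tW$.

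These lepton-jet selections give up the charge correlation that makes the di-lepton channel clean. Much of it can be kept. The charges of the hadrons in a jet carry information on the charge of its parent~\cite{FF,Krohn,Fraser}, and the effect has been seen for hadronic $W$ decays in $t\bar t$ data~\cite{ATLASq,CMSW}. Chen, Chiang, Cottin and Shih~\cite{Chen} built taggers that find the sign of a boosted $W$ with about $80\%$ accuracy. They suggested like-sign di-bosons and doubly charged scalars as applications. We are not aware of an earlier application to top partner searches.

In this paper we add such a tag to the lepton-jet search and bound the gain from below. No event is discarded, so the method can be placed on top of any existing selection. The bounds depend on that selection only through the composition of its signal and background and through $S/B$. They therefore compare the tagged search directly with both Ref.~\cite{BFLP} and Ref.~\cite{CMS26}.

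We have run no simulation and we set no new experimental limit. Every number below comes from evaluating a closed formula on published or explicitly illustrative inputs. The gain concerns $\X$; we claim none for a pure $B$ signal.

Section~\ref{sec:model} recalls the relevant properties of the partners. Section~\ref{sec:results} defines the tag, states the bounds and applies them. Derivations are collected in the Appendices.

\section{Top Partners and Their Charges}\label{sec:model}

\subsection{The Benchmark Model}

We need only the interaction
\begin{equation}
{\cal L}=\frac g2\,c\,\bar X_{5/3}\gamma^\mu W^+_\mu P_R\,t+{\rm h.c.},\qquad
\frac{\Gamma}{M}\simeq\frac{c^2M^2}{32\pi v^2},
\end{equation}
with $v=246\GeV$, and its analogue for $B$. The partner is produced with a forward jet and a comparatively soft spectator top. For $M=2\TeV$ and $\sqrt s=13\TeV$ the narrow width cross section is $19.8\,c^2\fb$~\cite{MPW}, or about $30\fb\times\Gamma/M$. The $15\fb$ benchmark of Ref.~\cite{BFLP} thus describes broad states. A partner with a $5\%$ width has a rate about ten times smaller. Extending the search means reaching small $S/B$, which is where the charge tag is most effective.

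\subsection{Same Sign Pairs in Lepton-Jet Final States}

Up to charge conjugation, the hard systems of interest decay as
\begin{equation}\label{eq:signs}
\X\to bW^+W^+,\qquad B\to bW^+W^-,\qquad t\bar t\to b\bar bW^+W^-,\qquad tW^-\to bW^+W^-.
\end{equation}
In a lepton-jet event one $W$ gives the lepton. The other is either the fat jet or a part of a top jet. In both cases the two have equal charges for $\X$ and opposite charges for the other three processes. The branching fraction is $2\times\frac29\times\frac23$, six times that of the di-lepton mode.

\section{Results}\label{sec:results}

\subsection{Charge Tagging of Boosted Objects}

Let $q_\ell=\pm1$ be the lepton charge. Let $y$ be a score computed from the hadronic $W$ candidate, odd under reversal of all track charges and positive on average for a $W^+$. An example is the jet charge $\sum_a e_a(p_{T,a}/p_T)^\kappa$. In a top jet the $W$ candidate consists of the subjets other than the $b$ subjet. Our observable is
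\begin{equation}
z=q_\ell\,y .
\end{equation}
The \emph{two-bin tag} records the sign of $z$. The \emph{four-bin tag} uses the intervals $z>y_0$, $0<z<y_0$, $-y_0<z<0$ and $z<-y_0$, where $y_0$ is the median of $y$ for a $W^+$. We write $p=(p_1,p_2,p_3,p_4)$ for the probabilities of these intervals for a true same sign pair. As in flavor tagging, $D=2(p_1+p_2)-1$ is the dilution.

Table 4 of Ref.~\cite{Chen} gives the $W^+/W^-$ accuracy and the wrong sign rejection $R_{50}$ at $50\%$ efficiency. They are $0.8042$ and $21.96$ for a convolutional network, and $0.7811$ and $16.14$ for the jet charge alone. For a symmetric score $p_1=1/2$, $p_1+p_2$ is the accuracy and $p_4=1/R_{50}$. This gives
\begin{eqnarray}
\mbox{network:}&&p=(0.500,\,0.304,\,0.150,\,0.046),\qquad D=0.608,\nonumber\\
\mbox{jet charge:}&&p=(0.500,\,0.281,\,0.157,\,0.062),\qquad D=0.562.\label{eq:p}
\end{eqnarray}
These values come from a fast detector simulation of isolated $W$ jets with $p_T\simeq400\GeV$. The same paper reports similar results at $1\TeV$. Using them for a $W$ inside a top jet is an extrapolation, so we also show a degraded tagger with $70\%$ accuracy, $D=0.4$.

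We divide the background in each bin into opposite sign pairs, same sign pairs (for instance from $t\bar tW$) and fakes, in which the candidate is not a $W$. Their fractions are $f_O$, $f_S$ and $f_F$. We make two assumptions.
\begin{enumerate}
\item[(i)] Same sign pairs have the tag distribution $p_k$, and opposite sign pairs have its mirror image $\bar p_k=p_{5-k}$.
\item[(ii)] Fakes do not favor the sign of the lepton. Their tag distribution $n_k$ obeys $n_1\le n_4$ and $n_2\le n_3$, and is otherwise arbitrary.
\end{enumerate}
Assumption (i) expresses CP invariance of $W$ decay. It neglects charge asymmetries of the detector and the dependence of the response on the polarization and surroundings of the $W$. Assumption (ii) reflects the leading $W$+jet processes $ug\to W^+d$, $\bar dg\to W^+\bar u$ and $u\bar d\to W^+g$, in which the recoiling parton is neutral or opposite in sign to the lepton. Some subleading fakes lean the other way, such as a valence quark jet or the $b$ jet of the other top. For the two-bin bound they can be counted in $f_S$, provided their mean sign does not exceed $D$.

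The signal has a same sign fraction $r$, and the remainder is opposite sign. A pure $\X$ signal has $r=1$. An admixture of $B$, or a lepton taken from the spectator top, lowers $r$. The signal and background tag distributions are then
\begin{equation}\label{eq:ab}
\alpha=r\,p+(1-r)\,\bar p,\qquad \beta=f_O\,\bar p+f_S\,p+f_F\,n .
\end{equation}

\subsection{Gain Over a Charge-Blind Search}

Consider any search with bins $i$, expected yields $s_i$ and $b_i$, and $x_i=s_i/b_i$. The bins may be mass bins, event categories or intervals of a classifier output. We measure the expected discovery and exclusion significances with the usual Asimov statistics~\cite{Cowan},
\begin{equation}\label{eq:Z}
Z_{\rm d}^2=\sum_i2\left[(s_i+b_i)\ln(1+x_i)-s_i\right],\qquad
Z_{\rm e}^2=\sum_i2\left[s_i-b_i\ln(1+x_i)\right].
\end{equation}
Both are proportional to the luminosity. Multiplying $Z^2$ by some factor therefore divides the required luminosity by that factor.

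The tagged search splits bin $i$ into sub-bins with yields $s_i\alpha_{ik}$ and $b_i\beta_{ik}$. We mark its significances with a prime and define the gain function
\begin{equation}\label{eq:G}
G_i(t)=(1+t)\sum_k\frac{\alpha_{ik}^2}{\beta_{ik}+t\,\alpha_{ik}},\qquad t\ge0 .
\end{equation}
For a weak signal $G_i(0)$ is the familiar gain from optimal event weighting~\cite{Barlow}. The following three statements are derived in Appendices~\ref{app:poisson} and~\ref{app:worst}.

\medskip\noindent\textbf{1. Signals of any size.} For arbitrary $\alpha$ and $\beta$, the function $G_i$ is non-increasing and at least $1$. If $Z^2_{{\rm d},i}$ and $Z^2_{{\rm e},i}$ denote the terms of Eq.~\eqref{eq:Z}, then
\begin{equation}\label{eq:main}
Z_{\rm d}'^{\,2}\ge\sum_iG_i(x_i/3)\,Z^2_{{\rm d},i},\qquad
Z_{\rm e}'^{\,2}\ge\sum_iG_i(2x_i/3)\,Z^2_{{\rm e},i}.
\end{equation}

\medskip\noindent\textbf{2. Two bins.} Assume (i) and (ii). Let $\gamma=2r-1$, and let $\rho$ satisfy $-\gamma\le\rho\le f_O-f_S$. For the two-bin tag, and for any refinement of it,
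\begin{equation}\label{eq:two}
G(t)\ \ge\ 1+\frac{D^2(\gamma+\rho)^2}{(1+t)^2-D^2(\rho-t\gamma)^2}.
\end{equation}
The two-bin tag attains equality for sign-symmetric fakes and $\rho=f_O-f_S$.

\medskip\noindent\textbf{3. Four bins.} Assume (i) and (ii), and define
\begin{equation}\label{eq:star}
\beta^*=f_O\,\bar p+f_S\,p+f_F\left(\tfrac12,0,0,\tfrac12\right),\qquad w_k=\alpha_k/\beta^*_k .
\end{equation}
If $w_1\ge w_4$, $w_2\ge w_3$ and $w_1^2+w_4^2\ge w_2^2+w_3^2$, the minimum over all allowed fake distributions is
\begin{equation}\label{eq:four}
\min_n\,G(0)=\sum_k\alpha_k^2/\beta^*_k .
\end{equation}

Table~\ref{tab:gain} evaluates these bounds. They require no model of the fake jets beyond assumption (ii). For $r=1$ one has $\beta_k\ge f_S\alpha_k$, so no charge tagger can exceed $G(0)=1/f_S$.

\begin{table}[t]
\begin{tabular}{|ccc|cc|cc|c|}
\hline
&&&\multicolumn{2}{c|}{network}&\multicolumn{2}{c|}{jet charge}&$D=0.4$\\
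$f_O$&$f_F$&$f_S$&2 bins&4 bins&2 bins&4 bins&2 bins\\
\hline
1&0&0&3.34&6.12&2.84&4.63&1.76\\
0.96&0&0.04&2.98&4.56&2.58&3.72&1.68\\
0.86&0.10&0.04&2.62&3.02&2.32&2.67&1.59\\
0.76&0.20&0.04&2.35&2.44&2.11&2.22&1.51\\
0.60&0.20&0.20&1.77&1.82&1.65&1.71&1.32\\
0.46&0.50&0.04&1.79&--&1.67&--&1.33\\
0&0.96&0.04&1.34&--&1.29&--&1.14\\
\hline
\end{tabular}
\caption{Lower bounds on the luminosity gain $G(0)$ for a weak, pure $\X$ signal, rounded down. A dash means that the conditions for Eq.~\eqref{eq:four} fail, in which case the two-bin bound still applies.}
\label{tab:gain}
\end{table}

\subsection{Projected $\X$ Sensitivity}

We first use the cutflows of Ref.~\cite{BFLP} at $14\TeV$, with 50 pileup interactions and after both the $b$-tag and the forward jet tag. They are reproduced in Table~\ref{tab:bflp}. We count $t\bar t$ as opposite sign and $W$+jets as fake. That study includes no other background, so $f_S=0$ in this comparison. Its entries are rounded, often to one digit, which limits the precision of our absolute numbers.

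For a weak signal the overall gain is the average of $G_i(0)$ with weights $s_i^2/b_i$. With the network tagger it is at least $4.2$, $3.1$ and $1.9$ at $1$, $1.75$ and $2\TeV$. The last value is the smallest because half of the background in the most sensitive category is $W$+jets.

\begin{table}[t]
\begin{tabular}{|c|c|c|ccc|c|c|}
\hline
$M$ [TeV]&$\sigma$ [fb]&fat jet&signal [fb]&$t\bar t$ [fb]&$W$+jets [fb]&$G_i(0)\ge$&overall gain\\
\hline
1.0&300&$t$&2.3&5.2&0.3&4.26&$\ge4.2$\\
&&$W$&1.2&5.7&0.4&4.04&\\
\hline
1.75&50&$t$&0.6&0.2&0.03&3.17&$\ge3.1$\\
&&$W$&0.2&1.1&0.2&2.97&\\
\hline
2.0&15&$t$&0.2&0.03&0.03&1.91&$\ge1.9$\\
&&$W$&0.1&0.9&0.1&3.50&\\
\hline
\end{tabular}
\caption{Selected cross sections from Table IV of Ref.~\cite{BFLP}, and our bounds for a weak $\X$ signal. The entry $1.91$ uses Eq.~\eqref{eq:two} and the others use Eq.~\eqref{eq:four}.}
\label{tab:bflp}
\end{table}

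For finite signals at $2\TeV$ we evaluate Eq.~\eqref{eq:Z} directly with the two-bin tag, keeping the efficiencies fixed. Table~\ref{tab:lumi} shows the result. We use the same statistic with and without the tag. With only about two background events at $35\fb^{-1}$, the untagged benchmark has $Z_{\rm d}=3.6$, which is lower than its $S/\sqrt B$.

\begin{table}[t]
\begin{tabular}{|c|c|c|c|}
\hline
$\sigma$ [fb]&charge-blind&tagged, $\X$ only&tagged, equal $\X$ and $B$\\
\hline
15&67&48&64\\
5&440&280&410\\
1.5&4100&2300&3700\\
\hline
\end{tabular}
\caption{Luminosity in fb$^{-1}$ needed for $Z_{\rm d}=5$ at $M=2\TeV$. The tagged columns use two bins, $D=0.608$ and the least favorable fakes allowed by assumption (ii).}
\label{tab:lumi}
\end{table}

With these inputs the tag brings a $2\TeV$ $\X$ with one tenth of the benchmark cross section within discovery reach at $3000\fb^{-1}$. The gain is small when half of the signal is $B$.

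We now turn to the selection of Ref.~\cite{CMS26}. CMS interprets it in terms of $B$, but it also accepts $\X$, and Ref.~\cite{CMS18} found very similar limits for the two in association with a top. Its categories make no use of electric charge, so the tag adds new information. CMS states that $t\bar tW$, $t\bar tZ$, $t\bar tH$, di-boson and Drell--Yan events make up less than $4\%$ of the background in each category. This motivates our choice $f_S=0.04$. For $r=1$ and $D=0.608$, Eqs.~\eqref{eq:main} and~\eqref{eq:two} give
\begin{equation}\label{eq:cms}
\frac{Z_{\rm e}'^{\,2}}{Z_{\rm e}^2}\ \ge\
\begin{cases}
2.35,& x_i\to0,\\
1.81,& x_i\le0.3,\\
1.39,& x_i\le1,
\end{cases}
\qquad\mbox{if $f_S\le0.04$ and $f_F\le0.2$ in every bin.}
\end{equation}
With no restriction on $f_F$ the weak signal bound is $1.34$. If one signal event in ten has the wrong sign, the first line becomes $2.05$.

The CMS figure is an average over each category, and $f_S$ may be larger at high mass. Table~\ref{tab:gain} shows a gain of $1.8$ even for a five times larger value. We have not used bin-by-bin CMS yields, so Eq.~\eqref{eq:cms} is a conditional statement about relative statistical sensitivity.

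\subsection{Effects of Systematic Uncertainties and Pileup}

Let $d_{s,i}$ and $d_{b,i}$ be the mean of ${\rm sign}(z)$ for signal and background. We work in the Gaussian limit. Allow arbitrary correlated errors on the yields $b_i$ which leave the tag fractions unchanged, and an independent error $\delta_i$ on each $d_{b,i}$. Appendix~\ref{app:syst} shows that the two-bin tag gives
\begin{equation}\label{eq:syst}
Z'^{\,2}=Z^2+\sum_i\frac{s_i^2\,(d_{s,i}-d_{b,i})^2}{b_i(1-d_{b,i}^2)+b_i^2\delta_i^2}.
\end{equation}
Errors on the background normalization and mass spectrum degrade the first term but leave the second intact. Suppose $d_{b,i}$ is measured in a control sample with the same tag fractions and $\tau b_i$ events. Then
\begin{equation}\label{eq:tau}
\frac{Z'^{\,2}}{Z^2}\ \ge\ 1+\frac{\tau}{1+\tau}\left[\min_iG_i(0)-1\right],
\end{equation}
where $G_i$ is the two-bin gain. Neither equation uses assumptions (i) and (ii). Events without a forward jet are a natural control sample, after a correction for their different composition. The response $\bar p$ can be measured in semileptonic $t\bar t$ events, where the lepton fixes the charge of the hadronic $W$.

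As an example in which the composition is also uncertain, take the $2\TeV$ top category at $3000\fb^{-1}$. It contains 90 $t\bar t$ and 90 $W$+jets events. Give each component an independent $20\%$ normalization error, and an error of $0.03$ on its probability to have $z>0$. Counting only the events with $z>0$ raises $Z^2$ from $s^2/828$ to $s^2/264$. The $2\sigma$ cross section falls from $1.4\fb$ to $0.8\fb$.

A simple model shows why the charge information survives large boosts and pileup. Take $y$ to be the unweighted sum of track charges. The hadrons from a $W^\pm$ have total charge exactly $\pm1$, and their mean charged multiplicity $\bar N$ is independent of the boost. Suppose each is found independently with probability $\epsilon$. Suppose also that unrelated tracks, including pileup tracks which survive vertex association, add independent noise of zero mean and variance $\nu$. For a pure $\X$ signal and an opposite sign background,
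\begin{equation}\label{eq:count}
G(0)\ \ge\ 1+\frac{4\epsilon^2}{\bar N\epsilon(1-\epsilon)+\nu}.
\end{equation}
For the illustrative values $\bar N=20$ and $\epsilon=0.85$ this is $2.1$, $1.8$ and $1.5$ at $\nu=0$, $1$ and $3$. The model uses neither Eq.~\eqref{eq:p} nor a fragmentation function. It does not describe correlated track losses in dense jet cores, which require a detector simulation.

\subsection{Remarks on Identifying the Partner}

Ref.~\cite{BFLP} proposed to uncover a degenerate $B$ by comparing lepton-jet and di-lepton measurements. The charge tag does this within the lepton-jet sample. Let $N_\pm$ be the numbers of events with positive and negative $z$, and $N=N_++N_-$. Since $d_s=D(2r-1)$, an estimator of $r$ and its large-sample statistical variance are
\begin{equation}\label{eq:r}
\hat r=\frac12+\frac{N_+-N_--b\,d_b}{2D\,(N-b)},\qquad
{\rm Var}\,\hat r=\frac{s(1-d_s^2)+b(1-2d_sd_b+d_s^2)}{4D^2s^2}.
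\end{equation}
No luminosity, parton density or di-lepton efficiency enters. For the $15\fb$ benchmark at $300\fb^{-1}$ the top category has $s=60$ and $b=18$. An equal mixture of $\X$ and $B$ would be measured as $r=0.50\pm0.12$.

The tag also gives a test that needs no prediction of the background yield. If $d_b\le0$, each background event has $z>0$ with probability at most $1/2$. Conditionally on $N$, the quantity $2^{-N}\sum_{j\ge N_+}\binom Nj$ is then a valid $p$-value at any sample size. An underestimated $t\bar t$ tail cannot fake a signal in this test.

Finally, a sample with a veto on second leptons is disjoint from the di-lepton sample, so their statistical $Z^2$ add. The tag therefore also improves the combination of the two channels. We do not claim that the lepton-jet channel alone surpasses the di-lepton projection of Ref.~\cite{Canbay}, which assumes a different chirality and detector model.

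\section{Conclusions}

We have studied a lepton-jet search for $\X$ in which the charge of a hadronic $W$ replaces the second lepton of the same sign signature. Under assumptions (i) and (ii), and with the network tagger of Ref.~\cite{Chen}, our findings are the following.
\begin{itemize}
\item Any charge-blind selection gains at least the amount given by Eqs.~\eqref{eq:main} and~\eqref{eq:two}. This includes the selection of the most sensitive existing search~\cite{CMS26}.
\item For a weak signal and a top-dominated background with $4\%$ same sign events, the gain in effective luminosity is $2.4$ to $4.5$. This corresponds to cross sections smaller by a factor of $1.5$ to $2.1$.
\item For the selections of Ref.~\cite{BFLP} the weak signal gain is at least $1.9$ at $2\TeV$, $3.1$ at $1.75\TeV$ and $4.2$ at $1\TeV$.
\item The added sensitivity is unaffected by background errors that preserve the tag fractions.
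\item The relative rates of $\X$ and $B$ can be measured with a single lepton.
\end{itemize}
The gain decreases at large $S/B$ and with a large $B$ admixture. The main input still to be established is the charge response of TeV top jets in a real detector. Once it is measured in $t\bar t$ data, it can be inserted in Eqs.~\eqref{eq:G} and~\eqref{eq:main} without any change to the derivation.

\appendix

\section{The Gain for Poisson Likelihoods}\label{app:poisson}

We treat one bin, drop its index and take all $\beta_k>0$. With $u=t/(1+t)$, Eq.~\eqref{eq:G} reads
\begin{equation}
G(t)=H(u),\qquad H(u)=\sum_k\frac{\alpha_k^2}{(1-u)\beta_k+u\alpha_k}.
\end{equation}
The denominators sum to one, so the Cauchy--Schwarz inequality gives $H\ge(\sum_k\alpha_k)^2=1$. Each term is convex in $u$, and $H\to1$ as $u\to1$. A convex function with its minimum at the right endpoint is non-increasing. Since $u(t)$ is concave and increasing, $G(t)$ is convex and non-increasing.

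The contributions of the tagged bin to Eq.~\eqref{eq:Z} are $2b\,\phi(x)$ and $2b\,\psi(x)$, where
\begin{eqnarray}
\phi(x)&=&\sum_k\left[(\beta_k+x\alpha_k)\ln(1+x\alpha_k/\beta_k)-x\alpha_k\right],\nonumber\\
\psi(x)&=&\sum_k\left[x\alpha_k-\beta_k\ln(1+x\alpha_k/\beta_k)\right].
\end{eqnarray}
Differentiation gives $\phi''(t)=G(t)/(1+t)$ and $\psi'(t)=t\,G(t)/(1+t)$, with $\phi(0)=\phi'(0)=\psi(0)=0$. Hence
\begin{equation}\label{eq:int}
Z_{\rm d}'^{\,2}=2b\int_0^x\frac{x-t}{1+t}\,G(t)\,dt,\qquad
Z_{\rm e}'^{\,2}=2b\int_0^x\frac{t}{1+t}\,G(t)\,dt .
\end{equation}
These are Poisson versions of a known integral relation between relative entropy and the $\chi^2$ divergence~\cite{NS}. The untagged statistics are the same integrals with $G=1$.

Each ratio $Z'^{\,2}/Z^2$ is therefore a weighted average of $G$ over $[0,x]$. By Jensen's inequality it is at least $G(\bar t\,)$, where $\bar t$ is the mean of $t$ under the same weight. The weights $x-t$ and $t$ have means $x/3$ and $2x/3$. The extra factor $1/(1+t)$ is decreasing, so it has non-positive covariance with $t$ and can only lower these means. Because $G$ is non-increasing, the two ratios are at least $G(x/3)$ and $G(2x/3)$. Summing over bins proves Eq.~\eqref{eq:main}.

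\section{Least Favorable Backgrounds}\label{app:worst}

\subsection{Two bins}

Merging sub-bins cannot increase $G$, since $a^2/m+a'^2/m'\ge(a+a')^2/(m+m')$. It is thus enough to consider the sign of $z$. The signal probabilities are $(1\pm d_s)/2$. Those of the mixture $(1-u)\beta+u\alpha$ are $(1\pm d)/2$, with $d=(d_b+td_s)/(1+t)$. Therefore
\begin{equation}\label{eq:Gd}
G(t)=\frac{(1+d_s)^2}{2(1+d)}+\frac{(1-d_s)^2}{2(1-d)}=1+\frac{(d_s-d)^2}{1-d^2},\qquad
\frac{\partial G}{\partial d}=-\frac{2(d_s-d)(1-d\,d_s)}{(1-d^2)^2}.
\end{equation}
It follows that $G$ is non-increasing in $d_b$ as long as $d_b\le d_s$.

By Eq.~\eqref{eq:ab} and assumption (ii), $d_s=D\gamma$ and $d_b\le-D(f_O-f_S)\le-D\rho\le d_s$. Replacing $d_b$ by $-D\rho$ can only lower $G$, and it gives Eq.~\eqref{eq:two}. The monotonicity holds for every $t$. By Eq.~\eqref{eq:int}, sign-symmetric fakes then also minimize the full Poisson statistics used in Table~\ref{tab:lumi}.

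\subsection{Four bins}

Write $G^*=\sum_k\alpha_k^2/\beta_k^*=\sum_kw_k\alpha_k=\sum_kw_k^2\beta^*_k$. The inequality $(\alpha_k-w_k\beta_k)^2\ge0$ gives $\alpha_k^2/\beta_k\ge2w_k\alpha_k-w_k^2\beta_k$. Summing over $k$,
\begin{equation}\label{eq:dual}
G(0)\ge G^*+\sum_kw_k^2(\beta_k^*-\beta_k)=G^*+f_F\left[\frac{w_1^2+w_4^2}{2}-\sum_kw_k^2n_k\right].
\end{equation}
Since $w_1\ge w_4$ and $n_1\le n_4$, we have $w_1^2n_1+w_4^2n_4\le\frac12(w_1^2+w_4^2)(n_1+n_4)$. The same holds for the pair $(2,3)$. Using $w_2^2+w_3^2\le w_1^2+w_4^2$ and $\sum_kn_k=1$, the bracket in Eq.~\eqref{eq:dual} is non-negative. The allowed choice $n=(\frac12,0,0,\frac12)$ gives $G(0)=G^*$, which proves Eq.~\eqref{eq:four}.

For example, the network tagger with $(f_O,f_F,f_S)=(0.76,0.20,0.04)$ has
\begin{equation}
\beta^*=(0.1550,\,0.1262,\,0.2370,\,0.4818),\qquad w=(3.23,\,2.41,\,0.63,\,0.10).
\end{equation}
The conditions hold, and $G^*=1.613+0.733+0.095+0.004=2.445$.

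\section{Uncertainties and Numerical Details}\label{app:syst}

\subsection{Background uncertainties}

The untagged counts $N_i$ have covariance $V={\rm diag}(b)+U$, where $U$ is the positive semidefinite systematic part. Then $Z^2=s^TV^{-1}s\le\sum_is_i^2/b_i$. The tagged data are equivalent to the $N_i$ together with
\begin{equation}
T_i=N_{i+}-N_{i-}-d_{b,i}N_i .
\end{equation}
For background alone $T_i$ has zero mean at any value of $b_i$, so the errors in $U$ do not shift it. Its Poisson covariance with $N_i$ is $b_id_{b,i}-d_{b,i}b_i=0$. Its variance is $b_i(1-d_{b,i}^2)+b_i^2\delta_i^2$, and the signal shifts it by $s_i(d_{s,i}-d_{b,i})$. The full covariance matrix is block diagonal, which proves Eq.~\eqref{eq:syst}.

A control sample of $\tau b_i$ events gives $\delta_i^2=(1-d_{b,i}^2)/(\tau b_i)$. By Eq.~\eqref{eq:Gd}, each added term in Eq.~\eqref{eq:syst} then equals $\frac{\tau}{1+\tau}[G_i(0)-1]\,s_i^2/b_i$. Together with $\sum_is_i^2/b_i\ge Z^2$ this proves Eq.~\eqref{eq:tau}.

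In the example with $90+90$ events the untagged variance is $180+2\times18^2=828$. The background with $z>0$ is at most $17.6+45=62.6$ events. Its variance is $62.6+3.53^2+9^2+2\times2.7^2=170.7$, and $170.7/0.804^2=264$. The signal yield is $s=40\,\sigma/{\rm fb}$.

\subsection{Track counting and the same sign fraction}

Let $m_s$ and $m_b$ be the signal and background means of a discrete variable $z$, and $v_b$ its background variance. The Cauchy--Schwarz inequality gives the Hammersley--Chapman--Robbins bound~\cite{HCR},
\begin{equation}
(m_s-m_b)^2=\Big[\sum_k(\alpha_k-\beta_k)(z_k-m_b)\Big]^2\le v_b\sum_k\frac{(\alpha_k-\beta_k)^2}{\beta_k}=v_b\,[G(0)-1].
\end{equation}
For a $W^\pm$ decay with $N_{\rm ch}$ charged hadrons, the measured charge sum has mean $\pm\epsilon$ and variance $N_{\rm ch}\epsilon(1-\epsilon)+\nu$. The mean does not depend on $N_{\rm ch}$, so $v_b=\bar N\epsilon(1-\epsilon)+\nu$. With $m_s-m_b=2\epsilon$ this proves Eq.~\eqref{eq:count}.

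For Eq.~\eqref{eq:r}, linearization gives $\delta\hat r=[(1-d_s)\,\delta N_+-(1+d_s)\,\delta N_-]/(2Ds)$. The counts $N_\pm$ are independent Poisson variables with means $[s(1\pm d_s)+b(1\pm d_b)]/2$. Adding their contributions in quadrature gives the stated variance.

\subsection{Inputs to Table~\ref{tab:lumi}}

The background cross sections with $(z>0,\ z<0)$ are $(0.02088,\ 0.03912)\fb$ in the top category and $(0.2264,\ 0.7736)\fb$ in the $W$ category. The signal cross sections in the two categories are $0.2\,\sigma/15$ and $0.1\,\sigma/15$. They are divided as $(0.804,\ 0.196)$ for $\X$ and equally for the mixture. In the column order of the table, Eq.~\eqref{eq:Z} gives for $Z_{\rm d}^2$ per fb$^{-1}$
\begin{eqnarray}
\sigma=15\fb:&&0.372,\quad0.521,\quad0.391,\nonumber\\
\sigma=5\fb:&&0.0571,\quad0.0893,\quad0.0610,\nonumber\\
\sigma=1.5\fb:&&0.00613,\quad0.01072,\quad0.00667.
\end{eqnarray}
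The required luminosities are $25$ divided by these numbers.

\begin{thebibliography}{99}
\bibitem{Agashe} K.~Agashe, R.~Contino and A.~Pomarol, Nucl.\ Phys.\ B {\bf 719}, 165 (2005), hep-ph/0412089.
\bibitem{DeSimone} A.~De Simone, O.~Matsedonskyi, R.~Rattazzi and A.~Wulzer, JHEP {\bf 04}, 004 (2013), arXiv:1211.5663.
\bibitem{CMSpair} CMS Collaboration, CMS-B2G-24-005, arXiv:2611.14335.
\bibitem{Contino} R.~Contino and G.~Servant, JHEP {\bf 06}, 026 (2008), arXiv:0801.1679.
\bibitem{Mrazek} J.~Mrazek and A.~Wulzer, Phys.\ Rev.\ D {\bf 81}, 075006 (2010), arXiv:0909.3977.
\bibitem{Canbay} A.~C.~Canbay, arXiv:2612.17779.
\bibitem{Azatov} A.~Azatov, M.~Salvarezza, M.~Son and M.~Spannowsky, Phys.\ Rev.\ D {\bf 89}, 075001 (2014), arXiv:1308.6601.
\bibitem{BFLP} M.~Backovi\'c, T.~Flacke, S.~J.~Lee and G.~Perez, ``LHC Top Partner Searches Beyond the 2 TeV Mass Region,'' arXiv:1409.0409.
\bibitem{CMS18} CMS Collaboration, Eur.\ Phys.\ J.\ C {\bf 79}, 90 (2019), arXiv:1809.08597.
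\bibitem{CMS26} CMS Collaboration, CMS-B2G-24-013, arXiv:2606.01423.
\bibitem{FF} R.~D.~Field and R.~P.~Feynman, Nucl.\ Phys.\ B {\bf 136}, 1 (1978).
\bibitem{Krohn} D.~Krohn, M.~D.~Schwartz, T.~Lin and W.~J.~Waalewijn, Phys.\ Rev.\ Lett.\ {\bf 110}, 212001 (2013), arXiv:1209.2421.
\bibitem{Fraser} K.~Fraser and M.~D.~Schwartz, JHEP {\bf 10}, 093 (2018), arXiv:1803.08066.
\bibitem{ATLASq} ATLAS Collaboration, ATLAS-CONF-2013-086.
\bibitem{CMSW} CMS Collaboration, JHEP {\bf 12}, 017 (2014), arXiv:1410.4227.
\bibitem{Chen} Y.-C.~J.~Chen, C.-W.~Chiang, G.~Cottin and D.~Shih, ``Boosted $W/Z$ Tagging with Jet Charge and Deep Learning,'' arXiv:1908.08256.
\bibitem{MPW} O.~Matsedonskyi, G.~Panico and A.~Wulzer, arXiv:1409.0100, Table 2.
\bibitem{Cowan} G.~Cowan, K.~Cranmer, E.~Gross and O.~Vitells, Eur.\ Phys.\ J.\ C {\bf 71}, 1554 (2011), arXiv:1007.1727.
\bibitem{Barlow} R.~Barlow, J.\ Comput.\ Phys.\ {\bf 72}, 202 (1987).
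\bibitem{NS} T.~Nishiyama and I.~Sason, Entropy {\bf 22}, 563 (2020).
\bibitem{HCR} J.~M.~Hammersley, J.\ Roy.\ Statist.\ Soc.\ B {\bf 12}, 192 (1950); D.~G.~Chapman and H.~Robbins, Ann.\ Math.\ Statist.\ {\bf 22}, 581 (1951).
\end{thebibliography}
\end{document}
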